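\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry}
\newcommand{\D}{\,\mathrm d}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\numberwithin{equation}{subsection}
\allowdisplaybreaks
\begin{document}
\title[Bessel moments of rank two]{Bessel moments of rank two, Shimura curves,\\ and Feynman diagrams with unequal masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all products of six or more Bessel functions, with arbitrary masses, whose moments are governed by a cohomology group of rank two. There are eight of them, and the two with equal masses were treated by Zhou. For each of the other six, we prove exact formulae in terms of critical values of modular $L$-series. Four cases require Eichler integrals on Shimura curves, which we reach by varying the order of the Bessel functions.
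\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and motivations}
For positive masses $a_i$ and $b_j$, write
\[
[a_1,\dots,a_p\,|\,b_1,\dots,b_q]:=\int_0^\infty\prod_{i=1}^pI_0(a_it)\prod_{j=1}^qK_0(b_jt)\,t\D t .
\]
When $p=1$, this is the sunrise diagram with $q-1$ loops in two-dimensional quantum field theory \cite{BBBG}. Larger values of $p$ correspond to its cuts.

Suppose first that all masses are equal. Broadhurst \cite{Br} conjectured that the moments with $5$, $6$ or $8$ factors are critical $L$-values of modular forms. Zhou \cite{Zhou} proved this, after work of Bloch--Kerr--Vanhove \cite{BKV} and Samart \cite{Sam} on $5$ factors. Among the integers $k\ge5$, the numbers $5,6,8$ are exactly those for which the underlying motive has rank two \cite{Yun,FSY}. One may therefore ask for \emph{all} masses that give rank two, and for the corresponding evaluations.

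With six factors, the moments come from the Calabi--Yau threefolds of Hulek--Verrill \cite{HV}. These authors showed, by comparing Galois representations, that seven members of their family are modular, of levels $6,6,12,30,30,60,90$. Such a comparison gives no information on periods. At level $6$ the geometry is explained by modular curves \cite{SY,Zhou}, and level $12$ turns out to be similar. For the other four members we know of no modular parametrization, and of no earlier proof of the period relations that Deligne's conjecture \cite{Del} predicts.

\subsection{Statement of results and plan of proof}
To a list $\mathbf m=(m_1,\dots,m_k)$ of positive masses we attach, in \S\ref{s:rank}, the rank $r(\mathbf m)$ of a middle cohomology group. For equal masses it is the rank of the motive in \cite{FSY}.

\begin{theorem}[Classification]\label{thm:class}
Let $k\ge6$. Then $r(\mathbf m)\ge2$, and equality holds if and only if $\mathbf m$ is, up to order and scale, one of
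\begin{gather*}
(1,1,1,1,1,1),\quad(1,1,1,1,1,1,1,1),\quad(1,1,1,1,1,3),\quad(1,1,1,1,2,2),\\
\mathrm{I}:(1,1,1,1,1,5),\quad \mathrm{II}:(1,1,2,2,2,4),\quad \mathrm{III}:(1,1,1,3,3,3),\quad \mathrm{IV}:(1,1,1,2,2,3).
\end{gather*}
\end{theorem}

The first two lists are settled in \cite{Zhou}. To state the results for the others, let $f_6$ and $f_{12}$ be the newforms of weight $4$ and levels $6$ and $12$, and let
\begin{align*}
f_{10}&=q+2q^2-8q^3+4q^4+5q^5-16q^6-4q^7+\cdots,\\
f_{30}&=q-2q^2+3q^3+4q^4+5q^5-6q^6+32q^7+\cdots,\\
\tilde f_{30}&=q+2q^2+3q^3+4q^4-5q^5+6q^6-4q^7+\cdots,\\
f_{60}&=q-3q^3-5q^5-28q^7+9q^9-24q^{11}-70q^{13}+15q^{15}+102q^{17}+20q^{19}+\cdots.
\end{align*}
These are all the newforms of weight $4$ and levels $10$, $30$, $60$, apart from one of level $60$ with $a_5=5$ \cite{LMFDB}. We write $\chi_D$ for the quadratic character of discriminant $D$.

\begin{theorem}[Evaluations]\label{thm:main}
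We have
\begin{align}
[1,1,1\,|\,1,1,3]&=\tfrac12L(f_6,2),&[1,1\,|\,1,1,1,3]&=\tfrac34L(f_6,3),\label{e:6}\\
[1,1,2\,|\,1,1,2]&=\tfrac12L(f_{12},2),&[1,2\,|\,1,1,1,2]&=\tfrac34L(f_{12},3),\label{e:12}\\
[1,1,1\,|\,1,1,5]&=\tfrac18L(f_{30},2),&[1,1\,|\,1,1,1,5]&=\tfrac38L(f_{30},3),\label{e:I}
\end{align}
and
\begin{align}
2[1\,|\,1,2,2,2,4]+3[2\,|\,1,1,2,2,4]+[4\,|\,1,1,2,2,2]&=\tfrac{\pi^2}{4}L(\tilde f_{30},2),\label{e:IIa}\\
[1,1\,|\,2,2,2,4]+6[1,2\,|\,1,2,2,4]+3[2,2\,|\,1,1,2,4]&=\tfrac{15}{8}L(\tilde f_{30},3),\\
[1\,|\,1,1,3,3,3]+[3\,|\,1,1,1,3,3]&=\tfrac{5\pi}{6\sqrt3}L(f_{10},3),\\
2[1,1\,|\,1,3,3,3]+3[1,3\,|\,1,1,3,3]&=\tfrac{5\pi}{6\sqrt3}L(f_{10},2),\label{e:IIIb}\\
3[1\,|\,1,1,2,2,3]+2[2\,|\,1,1,1,2,3]+[3\,|\,1,1,1,2,2]&=\tfrac{5\sqrt5\,\pi^2}{48}L(f_{60}\otimes\chi_5,2),\label{e:IVa}\\
3[1,1\,|\,1,2,2,3]+6[1,2\,|\,1,1,2,3]+[2,2\,|\,1,1,1,3]&=5L(f_{60},3).\label{e:IVb}
\end{align}
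\end{theorem}

The form of level $90$ in \cite{HV} is $f_{10}\otimes\chi_{-3}$. A twist is needed in \eqref{e:IVa} because $L(f_{60},2)=0$.

In \S\ref{s:rank} we prove Theorem \ref{thm:class}, and obtain \eqref{e:6}--\eqref{e:12} by the method of \cite{Zhou}. Cases I--IV need a different idea.

In \S\ref{s:def} we replace the order $0$ of the Bessel functions by a complex variable $\nu$, and find a three-term recurrence in $\nu$. In \S\ref{s:shim} we invert a Mellin transform. The recurrence becomes the symmetric square of the uniformizing equation of a Shimura curve of discriminant $10$ or $15$, computed by Elkies \cite{Elk}. The moments become Eichler integrals of a form of weight $4$ on that curve, normalized at a CM point. In \S\ref{s:L} we pass to classical $L$-values by taking the quotient of two instances of Waldspurger's formula \cite{Wal}.

The comparison of periods across the Jacquet--Langlands correspondence goes back to Shimura \cite{Sh81}. Our Mellin inversion is in the spirit of the ``fibering out'' of B\"onisch--Golyshev--Klemm \cite{BGK}.

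Motives of higher rank are not treated here. In particular, we do not prove Broadhurst's conjecture for seven equal masses, where the rank is three.

\section{Bessel moments of rank two}\label{s:rank}
\subsection{The classification}
Let $\mathbf m$ consist of $s$ distinct masses $\mu_i$ with multiplicities $n_i$. Let $\mathcal K_\mu$ be the connection on $\mathbb G_m$, with coordinate $t^2$, whose solutions are $I_0(\mu t)$ and $K_0(\mu t)$. Put $\mathcal V=\bigotimes_i\Sym^{n_i}\mathcal K_{\mu_i}$, and let $r(\mathbf m)$ be the dimension of the image of $H^1_{\mathrm{dR},c}(\mathcal V)\to H^1_{\mathrm{dR}}(\mathcal V)$.

The connection $\mathcal V$ is irreducible, by the Goursat--Kolchin--Ribet criterion \cite[\S1.8]{Katz}. By the Euler--Poincar\'e formula, $r(\mathbf m)$ is then its irregularity at $\infty$, minus the dimensions of the local invariants at $0$ and $\infty$.

Consider the box of all $\mathbf j$ with $j_i\in\{-n_i,-n_i+2,\dots,n_i\}$. It has $b=\prod(n_i+1)$ points. Call $\mathbf j$ a \emph{node} if $\sum j_i\mu_i=0$, and let $z$ be the number of nodes. Let $c$ count the points with $\sum j_i\in\{0,1\}$; this is the number of Jordan blocks of the unipotent monodromy at $0$. The formal solutions at $\infty$ are $t^{-k/2}e^{t\sum j_i\mu_i}(1+\cdots)$, and $t\mapsto-t$ exchanges $\mathbf j$ with $-\mathbf j$. Hence
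\[
r(\mathbf m)=\frac{b-z}{2}-c-\begin{cases}0,&k\text{ odd},\\ \lfloor z/2\rfloor,&k\equiv2\bmod4,\\ \lceil z/2\rceil,&k\equiv0\bmod 4.\end{cases}
\]

\begin{proof}[Proof of Theorem \ref{thm:class}]
For $s=1$ and $k\ge6$, the formula gives $r\ge2$, with equality only for $k=6,8$. Assume $s\ge2$.

\emph{Six factors.} For each of the eleven partitions of $6$ one finds $\lfloor b/2\rfloor-c=2s$. So $r=2(s-n)$, where $n$ is the number of pairs $\pm\mathbf j$ of non-zero nodes.

Represent nodes by signs $\varepsilon\in\{\pm1\}^6$ with $\sum\varepsilon_im_i=0$. Two such vectors cannot differ in exactly one place, and if they differ in two places they give the same node. Thus vectors from different classes $\{\pm\mathbf j\}$ differ in exactly three places. By parity there are at most two classes, counting the class of $\mathbf 0$. If there are two, then $\mathbf m$ consists of two triples of the form $(x,y,x+y)$.

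For $s=2$ we have $n\le1$. A non-zero node occurs precisely for $(1,1,1,1,1,3)$, $(1,1,1,1,2,2)$, I and III. For $s\ge3$, the inequality $r\le2$ forces $s=3$ and $n=2$. The two triples are then different, since otherwise $\mathbf 0$ would be a third class. So one of them is $(x,x,2x)$, and this leaves II and IV.

\emph{At least seven factors.} Put $d=\max(n_i+1)$. Then $z,c\le b/d$ and $b/d\ge\max(2,k-d+2)$. Distinct nodes are at least three steps apart in the box, so also $z\le b/(s+1)$. The ratio $c/b$ is the largest atom in the distribution of $\sum j_i$, so it does not grow when further distinct masses are added.

Let $k$ be odd. If $d\ge4$, then $r\ge\frac bd\cdot\frac{d-3}2>2$. If $d\le3$, then $s\ge4$, $b\ge54$ and $c\le b/3$, so $r\ge b/15>2$.

Let $k$ be even, so that $r\ge\frac{b-1}2-z-c$.
\begin{itemize}
\item If $d\ge5$, then $r\ge\frac bd\cdot\frac{d-4}2-\frac12>2$, except for the multiplicities $(4,4)$. There $z\le3$ and $r\ge4$.
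\item If $d=4$ and $s\ge4$, then $b\ge64$ and $r\ge\frac b{20}-\frac12>2$. Otherwise $d=4$ means multiplicities $(3,3,2)$, where $b=48$, $z\le6$, $c\le12$.
\item If $d\le3$, some of the $n_i$ add up to $8$. The five possibilities give $c/b\le\frac{19}{81},\frac{26}{108},\frac{36}{144},\frac{50}{192},\frac{70}{256}$. For $(2,2,2,2)$ we get $r\ge5$. Otherwise $s\ge5$ and $b\ge108$, so $r\ge b(\frac13-\frac{70}{256})-\frac12>2$.\qedhere
\end{itemize}
\end{proof}

\subsection{Two cases from Hankel transforms}
Let $X=[\eta(2z)\eta(6z)]^6/[\eta(z)\eta(3z)]^6$, $Z=[\eta(z)\eta(3z)]^4/[\eta(2z)\eta(6z)]^2$ and $\mathsf a(z)=\sum_{m,n}q^{m^2+mn+n^2}$. For $z=iy$ and $x=8\sqrt X$, Zhou \cite[\S\S3.1, 3.2, 5.1]{Zhou} proves
\[
\int_0^\infty J_0(xt)I_0(t)[K_0(t)]^3t\D t=\frac{\pi^2}{16}Z,\qquad \int_0^\infty J_0(xt)[I_0(t)K_0(t)]^2t\D t=\frac{\pi y}{4}Z,
\]
and $\mathrm dX/\mathrm dy=-2\pi XZ\sqrt{(1+4X)(1+16X)}$.

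\begin{proof}[Proof of \eqref{e:6} and \eqref{e:12}]
For $a<b$, the Hankel transform of $I_0(at)K_0(bt)$ is $[(x^2+(a-b)^2)(x^2+(a+b)^2)]^{-1/2}$. Apply the Parseval identity to this function and to the two transforms above. The case $a=b$ follows by monotone convergence.

For $(a,b)=(1,3)$, the transform times $x\D x$ is $8\pi XZ\,|\mathrm dy|$, and $XZ^2=f_6$. For $(a,b)=(2,2)$ it is $2\pi Z\sqrt{X(1+16X)}\,|\mathrm dy|$. The forms $Z(1+16X)$ and $\mathsf a^2$ of weight $2$ on $\varGamma_0(6)$ agree up to $q^2$, so they are equal. Hence
\[
Z^2\sqrt{X(1+16X)}=[\eta(z)\eta(3z)]^3\mathsf a(z)=f_{12}(z/2).
\]
It remains to integrate over $y$ and to use $L(f_N,3)=2\pi^2L(f_N,1)/N$.
\end{proof}

\section{Bessel moments of variable order}\label{s:def}
From now on $\mathbf m$ is one of I--IV, in increasing order. Put $u_i=m_i^2$, $s_j=\sum u_i^j$ and $\mu=\prod m_i$. Thus $s_1=30$ in cases I--III, and $s_1=20$ in case IV.

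\subsection{Poles and growth}
For $\varepsilon\in\{\pm1\}^6$, put $\sigma=\varepsilon_1+\dots+\varepsilon_6$ and $\sigma'=\sigma-\varepsilon_6$. In each case we use two polynomials $p(\varepsilon)$, one of odd and one of even degree $d$:
\[
\begin{array}{c|ccc}
&\mathrm I&\mathrm{II,\ IV}&\mathrm{III}\\\hline
d\text{ odd}&(\sigma'^3-\sigma')/6&\sigma&\sigma\\
d\text{ even}&(\sigma'^2-1)/2&(\sigma'^2-1)/2&\varepsilon_1\sigma
\end{array}
\]
Since $\sigma'^2-1=\sigma(\sigma'-\varepsilon_6)$, we always have $p=\sigma p'$ with $\deg p'=d-1$. Write $p=\sum_Jp_J\prod_{i\in J}\varepsilon_i$, and define
\begin{align}
\Phi(\nu,t)&=\frac1{64}\Big(\frac{-\pi}{\sin\pi\nu}\Big)^{6-d}\sum_\varepsilon p(\varepsilon)\prod_{i=1}^6\varepsilon_iI_{\varepsilon_i\nu}(m_it)\label{e:Phi1}\\
&=\sum_Jp_J\Big(\frac{\sin\pi\nu}{\pi}\Big)^{d-|J|}\prod_{i\in J}\frac{I_\nu(m_it)+I_{-\nu}(m_it)}2\prod_{i\notin J}K_\nu(m_it).\label{e:Phi2}
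\end{align}
Here $d-|J|\in\{0,2\}$, and each term of \eqref{e:Phi2} decays exponentially in $t$. Let
\[
M(\nu)=\int_0^\infty\Phi(\nu,t)\,t\D t,\qquad|\operatorname{Re}\nu|<\tfrac13 .
\]
The numbers $M(0)>0$ are the left-hand sides of \eqref{e:I}--\eqref{e:IVb}, multiplied by $10$ in case I, and by $3$ in case III with $d=1$.

\begin{lemma}[Analytic continuation]\label{l:an}
The function $M$ is even and meromorphic. In the strip $|\operatorname{Re}\nu|\le1$ its only poles are simple ones at $\pm\frac13,\pm\frac12,\pm\frac23$. In this strip $M(\nu)=O(\tau^C)$ as $\tau=|\operatorname{Im}\nu|\to\infty$, for some $C$, and $M(\nu)=O(\tau^Ce^{-\pi\tau/2})$ if $d\le2$. The residues $R_1,R_2,R_3$ at $-\frac13,-\frac12,-\frac23$ satisfy $R_1,R_3>0$,
\begin{equation}\label{e:res}
\frac{6R_1^2}{R_3}=\frac{p(\mathbf 1)}{6s_1}\Big(\frac{\sqrt3}2\Big)^d\pi^{3-d}\,\Omega,\qquad \Omega:=\frac{27\,\Gamma(1/3)^{18}}{512\,\pi^9},
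\end{equation}
and $R_2=-2\vartheta\sqrt{R_1R_3}$. For odd and even $d$ respectively, $\vartheta$ equals $3/\sqrt{10}$ and $\sqrt{5/6}$ in cases {\rm I--III}, and $\sqrt{15}/4$ and $2/\sqrt5$ in case {\rm IV}.
\end{lemma}

\begin{proof}
The integral over $t\ge1$ is entire. On $[0,1]$, integrate \eqref{e:Phi1} termwise. The term $\varepsilon$ is $t^{\sigma\nu}$ times a power series in $t^2$, and $\sigma\ne0$. So the non-integral poles are simple, and lie where stated.

Near an integer $n$, put $h=\nu-n$. The rotation $t\mapsto e^{i\pi}t$ multiplies the term $\varepsilon$ by $e^{i\pi h\sigma}$. Let $\Psi$ arise from \eqref{e:Phi1} on replacing $p$ by $p'\cdot\sigma/(e^{i\pi h\sigma}-1)$, so that $\Phi(t)=\Psi(e^{i\pi}t)-\Psi(t)$. The coefficient of $\prod\varepsilon_iI_{\varepsilon_i\nu}$ in $\Psi$ is $h^{-6}$ times a power series in $h,h\varepsilon_1,\dots,h\varepsilon_6$. Regrouping as in \eqref{e:Phi2} shows that $\Psi$ is holomorphic at $h=0$. So is $\int_0^1\Phi\,t\D t$, which equals the integral of $\Psi\,t\D t$ over the upper unit semicircle.

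The first two terms of the series for $I_\nu$ give
\begin{gather*}
R_1=\frac{p(\mathbf 1)}{96}\Big(\frac{2\pi}{\sqrt3}\Big)^{6-d}\frac{\mu^{-1/3}}{\Gamma(2/3)^6},\qquad
R_3=\frac{p(\mathbf 1)}{32}\Big(\frac{2\pi}{\sqrt3}\Big)^{6-d}\frac{s_1\mu^{-2/3}}{\Gamma(1/3)^6},\\
R_2=-\frac{\pi^{3-d}}{32\sqrt\mu}\sum_im_i\,p(\mathbf 1^{(i)}),
\end{gather*}
where $\mathbf 1^{(i)}$ has a single $-1$, in place $i$. The stated values follow from $\Gamma(\frac13)\Gamma(\frac23)=2\pi/\sqrt3$.

By Stirling's formula, $[0,1]$ contributes $O(\tau^Ce^{(d-3)\pi\tau})$ to $M$. For $x\ge1$, put $\psi(x)=\max_{0\le\theta\le\pi/2}(x\cos\theta+\tau\theta)$. This function is non-decreasing and subadditive, $\psi\ge\pi\tau/2$, and $\psi(x)=x+O(1)$ for $x\ge\tau^2$. We have
\[
K_\nu(x)=O(\tau^2e^{-\psi(x)}),\qquad I_{\pm\nu}(x)=O(\tau^2e^{\psi(x)}).
\]
For the first bound, move $\frac12\int e^{-x\cosh v+\nu v}\D v$ to a line $|\operatorname{Im}v|=\theta\le\frac\pi2-\frac1\tau$. For the second, use Schl\"afli's contour with legs on $|\operatorname{Im}v|=\frac\pi2+\frac1\tau$. The range $t\ge\tau^2$ is therefore negligible.

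In every term of \eqref{e:Phi2}, the $I$-factors can be given disjoint groups of $K$-factors, each group having at least the mass of its $I$-factor. By subadditivity, an $I$-factor times its group is $O(\tau^C)$. Each unused $K$-factor gains $e^{-\pi\tau/2}$. There is an unused factor if $|J|=d\le2$. There are six if $(d,|J|)=(2,0)$, and four if $(d,|J|)=(3,1)$; these absorb $\sin^2\pi\nu$. This proves the growth estimates.
\end{proof}

\subsection{A three-term recurrence}
Put $P(\nu)=(\nu+\frac13)(\nu+\frac12)(\nu+\frac23)$.

\begin{proposition}[Recurrence in the order]\label{p:rec}
We have
\[
P(\nu)M(\nu+1)-P(-\nu)M(\nu-1)=(-1)^d\,\nu(A\nu^2+B)M(\nu),
\]
where $(A,B)=(\frac{118}5,\frac{47}{45})$, $(-\frac{11}8,-\frac{61}{288})$, $(-\frac{74}{27},-\frac13)$, $(-\frac{158}{81},-\frac{28}{81})$ in cases {\rm I, II, III, IV}.
\end{proposition}

\begin{proof}
We may take $\nu\notin\mathbb R$. Let $\partial=t\,\mathrm d/\mathrm dt$, and let $\partial_i$ act as $\partial$ on the $i$th Bessel factor only. For $S\subset\{1,\dots,6\}$ put $x_S=\prod_{i\in S}\partial_i\,\Phi$ and $y_S=\prod_{i\in S}(\partial_i-\nu)\,\Phi$. On either family of symbols, define
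\[
Ux_S=\sum_{i\notin S}x_{S\cup i},\qquad V_0x_S=\sum_{i\in S}x_{S\smallsetminus i},\qquad Vx_S=\sum_{i\in S}u_ix_{S\smallsetminus i}.
\]
Bessel's equation gives
\[
\partial x_S=(U+\nu^2V_0+t^2V)x_S,\qquad \partial y_S=\big((6-2|S|)\nu+U+t^2V\big)y_S.
\]
Let $\langle\,\cdot\,\rangle$ be the finite part of $\int_0^\infty(\,\cdot\,)\D t/t$. Since $p=0$ where $\sigma=0$, no term $t^0$ occurs at the origin. Hence $\langle\partial(t^{2n}x_S)\rangle=0$ for all $n\in\mathbb Z$.

Write $y=y_{\{1,\dots,6\}}$. Then $M(\nu)=\langle t^2x_\emptyset\rangle$ and $(-1)^d\mu M(\nu+1)=\langle t^{-4}y\rangle$. Differentiating $t^{-4}y$, $t^{-2}Vy$ and $t^{-2}y$, we get
\begin{gather*}
(6\nu+4)\langle t^{-4}y\rangle=\langle t^{-2}Vy\rangle,\qquad(4\nu+2)\langle t^{-2}Vy\rangle=s_1\langle t^{-2}y\rangle+\langle V^2y\rangle,\\
(6\nu+2)\langle t^{-2}y\rangle=\langle Vy\rangle.
\end{gather*}
So $144(-1)^d\mu P(\nu)M(\nu+1)=\langle s_1Vy+(6\nu+2)V^2y\rangle$. Expand in the $x_S$, which are even in $\nu$, and take the odd part:
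\begin{equation}\label{e:odd}
72(-1)^d\mu\,[P(\nu)M(\nu+1)-P(-\nu)M(\nu-1)]=\nu\langle W\rangle .
\end{equation}
Here $W=W_4+W_3+\nu^2(W_2+W_1)+\nu^4W_0$, and $W_n$ is a combination of the $x_S$ with $|S|=n$. The coefficient of $x_S$ is $12e_2-s_1e_1$ for even $n$ and $-4e_2$ for odd $n$, where $e_1,e_2$ are the elementary symmetric functions of $(u_i)_{i\notin S}$.

The special masses enter through a relation
\begin{equation}\label{e:node}
6u_i-s_1=\sum_vc_vv_i\qquad(1\le i\le6),
\end{equation}
in which every vector $v$ has $v_i=\pm m_i$ and $\sum v_i=0$. It is listed below, each vector standing for the formal average of its rearrangements among equal masses. We also list $h_i=\sum_vc_v\prod_{j\ne i}v_j$ for the distinct masses, and a number $h_0$.
\[
\begin{array}{c|l|l|c}
&\sum c_vv&h_i&h_0\\\hline
\mathrm I&-24(1,1,1,1,1,-5)&120,\,-24&-188\\
\mathrm{II}&-\frac{81}4(1,1,2,2,-2,-4)-\frac{15}4(1,1,-2,-2,-2,4)&-528,\,-168,\,192&244\\
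\mathrm{III}&-24(1,1,1,3,-3,-3)&-648,\,72&324\\
\mathrm{IV}&-\frac{40}3(1,1,1,2,-2,-3)-2(1,1,-1,-2,-2,3)&-152,\,-12,\,\frac{184}3&\frac{448}3
\end{array}
\]
With $g_0=\frac23(s_2-s_1^2)$, set $G_0=g_0x_\emptyset$, $H=\sum h_ix_{\{i\}}$, and
\begin{gather*}
G_1=\sum_i\big[6u_i(u_i-s_1)+\tfrac{11}6s_1^2-2s_2\big]x_{\{i\}},\\
G_2=\sum_{i<j}\big[g_0+2(u_i+u_j)(s_1-u_i-u_j)\big]x_{\{i,j\}},\qquad G_3=-\sum_vc_v\sum_{|S|=3}x_S\prod_{j\notin S}v_j .
\end{gather*}
Direct expansion gives $UG_2=W_3$, $V_0G_2+UG_0=W_1$ and $V_0G_1=W_0$.

From $\sum v_i=0$ and $v_i^2=u_i$ we get $VG_3=UH$ and $VH=0$. We also find that the coefficient in $UG_3$ of the complement of $\{i,j\}$ is $\sum c_v(u_iv_j+u_jv_i)$, and that the coefficient of $x_{\{i,j\}}$ in $-V_0G_3$ is
\[
\sum_vc_v\Big[\frac13\sum_lu_lv_l+(v_i+v_j)\Big(\frac{s_1}2-u_i-u_j\Big)\Big].
\]
Both expressions are linear in $v$. So \eqref{e:node} gives $UG_3=W_4$ and $V_0G_3+UG_1=W_2$.

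Finally, the coefficient of $x_{\{i\}}$ in $VG_2$ is
\[
8u_i^3-6s_1u_i^2+\tfrac13(8s_1^2-14s_2)u_i-\tfrac23s_1^3+\tfrac83s_1s_2-2s_3,
\]
which equals $2h_i-h_0$ in every row of the table. Together these identities say that
\begin{multline*}
\partial\big[G_3+G_2+\nu^2(G_1+G_0)+t^2(h_0x_\emptyset-H)\big]\\
=W+\Big[\nu^2\Big(6s_3-8s_1s_2+\tfrac{11}6s_1^3-\sum_{i=1}^6h_i\Big)+2h_0\Big]t^2x_\emptyset .
\end{multline*}
The last bracket is $-72\mu(A\nu^2+B)$. Now apply \eqref{e:odd}.
\end{proof}

\section{Eichler integrals on Shimura curves}\label{s:shim}
\subsection{Two arithmetic quadrilaterals}
Let $E(x)=(x-x_1)(x-x_2)(x-x_3)$, and consider the Lam\'e equation
\begin{equation}\label{e:Lame}
E\,Y''+\tfrac12E'\,Y'+\big(\tfrac x{18}-b\big)Y=0 .
\end{equation}
In cases I--III, take $(x_1,x_2,x_3,b)=(0,5,32,\frac{67}{144})$, and let $\mathcal O$ be an Eichler order of level $3$ in the quaternion algebra $\mathcal B/\mathbb Q$ of discriminant $10$. In case IV, take $(0,1,81,\frac12)$, and let $\mathcal O$ be a maximal order in the algebra $\mathcal B$ of discriminant $15$. Let $\varGamma$ be the group of elements of positive norm in the normalizer of $\mathcal O$, modulo $\mathbb Q^\times$.

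\begin{lemma}[after Elkies]
Equation \eqref{e:Lame} uniformizes $\varGamma\backslash\mathfrak H$. The elliptic points have order $2$ at $x_1,x_2,x_3$, and order $6$ at $\infty$.
\end{lemma}

\begin{proof}
For discriminant $15$ this is the equation of \cite[\S5]{Elk}. For discriminant $10$ and level $1$, the uniformizing equation in \cite[\S4]{Elk} is
\[
t(t-2)(t-27)Y''+\tfrac16(10t^2-203t+216)Y'+\tfrac7{144}(t-8)Y=0 .
\]
After an affine change of coordinate, the cover of level $3$ given there is
\[
t=\frac{216(\xi-4)^3}{(\xi+14)^2(\xi^2+128)},
\]
with Atkin--Lehner involution $\xi\mapsto-\xi$. The quotient has coordinate $x=-\xi^2/4$ and the stated elliptic points. Only the accessory parameter remains to be checked. Both equations give $\xi^{-1}(1-\frac{179}7\xi^{-2}+\cdots)$, up to scale, for the cube of the ratio of the Frobenius solutions at $\xi=\infty$.
\end{proof}

We use the disc $|w|<1$. One half of the $x$-plane corresponds to a quadrilateral $OP_3P_2P_1$. It has right angles at the points $P_i$ above $x_i$, and the angle $\pi/6$ at $O=0$. We put $P_3$ on the positive real axis and $P_1$ on $\arg w=\pi/6$. Let $\iota_i$ be the half-turn about $P_i$, and $\rho$ the rotation by $\pi/3$ about $O$. These generate $\varGamma$, and $\iota_3\iota_2\iota_1\rho=1$.

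The normalizer of $\mathcal O$ has elements of negative norm, and the orbifold has no non-trivial conformal automorphism. So the full normalizer acts as the reflection group of the quadrilateral. With $\delta_i=|OP_i|$, hyperbolic trigonometry gives
\begin{equation}\label{e:Lam}
\tanh\delta_1\tanh\delta_3=\tfrac{\sqrt3}2,\quad \cosh|P_1P_2|=\tfrac12\cosh\delta_3,\quad\cosh|P_2P_3|=\tfrac12\cosh\delta_1 .
\end{equation}

In cases I, II, III, IV, put $j=3,2,1,2$ and
\[
y+\frac1y=\frac{4x}5-2,\quad\frac x8-2,\quad\frac{4x-74}{27},\quad\frac{4x}{81}-2 .
\]
Then $x_j$ corresponds to $y+1/y=A$, and the other two roots of $E$ to $y=\pm1$. Define a holomorphic function $g(w)=w+O(w^7)$ by
\[
g(w)\,(\mathrm dw)^2=\text{const}\cdot\frac{(\mathrm dy/y)^2}{\sqrt{x-x_j}} .
\]
It has weight $4$ for $\varGamma$, with the character $\kappa$ that is $-1$ on $\rho$ and $\iota_j$, and $+1$ on the other two generators. The only zeros of $g$ are those forced by $\kappa$. Hence $g$ spans the space of forms of weight $4$ and character $\kappa$.

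We also use the hyperboloid model, with $\langle v,v\rangle=-v_0^2+v_1^2+v_2^2$. Put
\[
Q_v(w)=(v_1+iv_2)-2v_0w+(v_1-iv_2)w^2 .
\]
The map $v\mapsto Q_v\,\partial/\partial w$ is equivariant. The sides $P_1P_2$ and $P_2P_3$ have the orthogonal unit normals
\[
N_1=\big(\sinh\delta_1,\tfrac{\sqrt3}2\cosh\delta_1,\tfrac12\cosh\delta_1\big),\qquad N_3=(\sinh\delta_3,\cosh\delta_3,0).
\]
Define $\mathbf b(\gamma)\in\mathbb C^3$ by $\langle v,\mathbf b(\gamma)\rangle=\int_O^{\gamma O}gQ_v\D w$, and put $\mathbf b_i=\mathbf b(\iota_i)$. Then $\mathbf b(\gamma\gamma')=\mathbf b(\gamma)+\kappa(\gamma)\gamma\mathbf b(\gamma')$ and $\mathbf b(\rho)=0$. The relations in $\varGamma$ give
\begin{equation}\label{e:coc}
\mathbf b_j\in\mathbb CP_j,\qquad\mathbf b_i\perp P_i\ \ (i\ne j),\qquad\mathbf b_1=\mathbf b_2+\kappa(\iota_2)\iota_2\mathbf b_3 .
\end{equation}
For $i\in\{1,3\}\smallsetminus\{j\}$, set $\omega_1=\langle N_1,\mathbf b_i\rangle$ and $\omega_3=\langle N_3,\mathbf b_i\rangle$. If $j=2$, the two choices of $i$ agree, since $\mathbf b_1-\mathbf b_3\in\mathbb CP_2$.

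\subsection{Mellin inversion}
\begin{proposition}[Bessel moments as Eichler integrals]\label{p:Eich}
The pair $(\cosh^2\delta_1,\cosh^2\delta_3)$ is $(10,6)$ in cases {\rm I--III}, and $(16,5)$ in case {\rm IV}. The number $\omega_1$ is purely imaginary, and $\omega_3$ is real. With $l=1$ for odd $d$ and $l=3$ for even $d$,
\begin{equation}\label{e:M0}
M(0)=\frac{p(\mathbf 1)}{6s_1}\Big(\frac{\sqrt3}2\Big)^d\pi^{3-d}\,\frac{\Omega\,|\omega_l|}{\cosh\delta_l}.
\end{equation}
\end{proposition}

\begin{proof}
On the ray $(-1)^dy>0$, put $F(y)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}M(\nu)|y|^{-\nu}\D\nu$. By Lemma \ref{l:an}, this is a tempered distribution in $\log|y|$, and $F(1/y)=F(y)$. The zeros of $P$ cancel the poles met in shifting the contour by $\pm1$. With $\theta=y\,\mathrm d/\mathrm dy$, Proposition \ref{p:rec} therefore gives
\[
\big[yP(\theta)-y^{-1}P(-\theta)-\theta(A\theta^2+B)\big]F=0 .
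\]
In the variable $x$ this reads
\[
EF'''+\tfrac32E'F''+\big(\tfrac12E''+\tfrac29x-4b\big)F'+\tfrac19F=0,
\]
which is the symmetric square of \eqref{e:Lame}.

The function $F$ is analytic along the ray. For $d\le2$ this follows from the exponential decay of $M$. For $d=3$ the ray contains no singular point, because $A>2$. Shifting the contour to $\operatorname{Re}\nu=-1$ identifies the Frobenius expansion
\[
F=R_1|y|^{1/3}+R_2|y|^{1/2}+R_3|y|^{2/3}+O(|y|^{4/3}).
\]
In particular, $M(0)=\int F\D y/y$ converges absolutely.

The Wro\'nskian of \eqref{e:Lame} is a multiple of $E^{-1/2}$. So $F\D y/y=gQ\D w$ for a polynomial $Q$ of degree at most $2$. The ray starts along the side $OP_l$. Rotate $w$ into a coordinate $\tilde w$ that is positive on this side. Then $\tilde w=c|y|^{1/6}(1+O(y))$, with the same $c>0$ for both parities. Put $\zeta=c^{-1}\sqrt{R_3/R_1}$, which is also independent of $p$. Then
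\begin{equation}\label{e:FQ}
F\frac{\mathrm dy}y=\frac{6R_1}{c^2}\big(1-2\vartheta\zeta\tilde w+\zeta^2\tilde w^2\big)\,\tilde g(\tilde w)\D\tilde w,
\end{equation}
where $\tilde g=\tilde w+O(\tilde w^7)$ is the rotated form.

At $P_l$, the function $F$ is analytic in $x$. Indeed, either $y$ is a local coordinate on the $x$-line there, or $y=\pm1$ and $F(1/y)=F(y)$. This says that $\iota_l$ negates $Q\,\partial/\partial w$. Equivalently, the polar form of $Q$ vanishes at the fixed points $\tilde w=\tanh^{\pm1}(\delta_l/2)$. That is,
\[
\tanh\delta_l=\vartheta\cdot\frac{2\zeta}{1+\zeta^2}.
\]
The two values of $\vartheta$ in Lemma \ref{l:an} have product $\sqrt3/2$. So \eqref{e:Lam} forces $\zeta=1$ and $\tanh\delta_l=\vartheta$.

Now \eqref{e:FQ} equals $(6R_1^2/R_3)\,gQ_{N_l}\D w/\cosh\delta_l$, multiplied by $-i$ if $l=1$. If $l\ne j$, the ray lifts to a path from $O$ to $\iota_lO$. If $l=j$, all singular points are real, and we first turn the ray through a half-plane onto the opposite ray. In both cases the integral of $gQ_{N_l}\D w$ is $\omega_l$, and \eqref{e:res} completes the proof.
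\end{proof}

\subsection{Closed geodesics}
Let $\gamma\in\varGamma$ be hyperbolic, with $\kappa(\gamma)=1$, and let $n$ be a unit normal to its axis. The period $\Pi(\gamma)=\int_{w_0}^{\gamma w_0}gQ_n\D w$ does not depend on $w_0$. Put $\gamma_i=\iota_i\rho\iota_i\rho^{-1}$.

\begin{lemma}[Geodesic periods]\label{l:geo}
Up to sign, the following hold.
\begin{enumerate}
\item[(a)] For $i\in\{1,3\}\smallsetminus\{j\}$, we have $\Pi(\gamma_i)=2\sqrt3\,\omega_i/\sqrt{4+\sinh^2\delta_i}$.
\item[(b)] $\Pi(\iota_2\iota_1)=\omega_3/\sqrt5$ in case {\rm I}, and $\Pi(\iota_2\iota_3)=\omega_1/\sqrt5$ in case {\rm III}.
\item[(c)] $\Pi(\iota_3\rho^2)=\sqrt{3/11}\,\omega_1$ in case {\rm IV}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The axis joins $P_i$ to $\rho P_i$, and $\gamma_i$ sends $\rho\iota_iO$ to $\iota_iO$. Since $\kappa(\rho)=-1$, the period is $\langle n+\rho^{-1}n,\mathbf b_i\rangle$. A direct computation gives $n+\rho^{-1}n=2\sqrt3N_i/\sqrt{4+\sinh^2\delta_i}$.

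(b) For $j\ne3$ we have $\mathbf b_3=\omega_3N_3+(0,0,2\omega_1/\cosh\delta_1)$. In case III, \eqref{e:coc} shows that $\mathbf b_1$ is the multiple of $P_1$ with $\langle P_2,\mathbf b_1\rangle=\langle P_2,\mathbf b_3\rangle=\omega_1\tanh|P_2P_3|$. As $\iota_2\iota_3O=\iota_1O$, the period is
\[
\langle N_3,\mathbf b_1\rangle=\pm\omega_1\tanh|P_2P_3|\tanh|P_1P_2|=\pm\omega_1/\sqrt5 .
\]
Case I is symmetric.

(c) Here $n=(\sqrt5,2,-2\sqrt3)/\sqrt{11}$, and the period is $\langle n,\mathbf b_3\rangle$.
\end{proof}

\section{Critical $L$-values}\label{s:L}
\subsection{Toric periods}
Being unique up to scale, $g$ is a Hecke eigenform. Let $\varphi$ be its adelic lift, $\boldsymbol\pi$ the representation it generates, and $f=\sum a_nq^n$ the newform that corresponds to $\boldsymbol\pi$ by Jacquet--Langlands. If $p$ ramifies in $\mathcal B$, a uniformizer of $\mathcal B_p$ acts on $\varphi$ by $a_p/p$.

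\begin{lemma}[Identification of the newforms]
In cases {\rm I, II, III, IV} we have $f=f_{30},\tilde f_{30},f_{10},f_{60}$.
\end{lemma}

\begin{proof}
The half-turn $\rho^3$ is the pure quaternion $\sqrt{-3}$. Its product with $\iota_i$ has rational trace, so the norm of $\iota_i$ is $3\cosh^2\delta_i$ modulo squares.

In cases I--III, the elements $\rho,\iota_1,\iota_2,\iota_3$ thus have norms $3,30,5,2$. So $\kappa$ is an Atkin--Lehner character, and the level of $f$ is $10$ or $30$. We get $(a_2,a_5)=(-2,5),(2,-5),(2,5)$, which determines $f$.

In case IV the norms are $3,3,15,15$. Let $\sgn$ be the sign character of $(\mathcal O/2\mathcal O)^\times\cong S_3$. By strong approximation it is non-trivial on the units of norm $1$, so $\sgn\rho\ne\sgn\iota_1$. The elements $\rho$ and $\iota_3\rho^2$ have (trace, norm) equal to $(3,3)$ and $(15,15)$, so they have order $3$ modulo $2$. Hence $\sgn=(+,-,-,+)$ on the four generators. Thus $\kappa\cdot\sgn$ is the Atkin--Lehner character with value $-1$ at both $3$ and $5$. Since $\sgn$ is the cuspidal representation of $\mathrm{GL}_2(\mathbb F_2)$, the component $\boldsymbol\pi_2$ is supercuspidal of conductor $4$. So $f$ has level $60$, with $a_3=-3$ and $a_5=-5$.
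\end{proof}

We use Waldspurger's formula \cite{Wal} in the following form (see \cite[Theorem 1.4]{YZZ}, and \cite{CST} for explicit versions). Let $K\subset\mathcal B$ be a quadratic field of discriminant $D$, let $T=K^\times/\mathbb Q^\times$, and let $\chi$ be a character of $[T]=T(\mathbb Q)\backslash T(\mathbb A)$. For a pure tensor $\phi\in\boldsymbol\pi$ and a product measure of total volume $\mathrm{vol}$,
\begin{equation}\label{e:Wal}
\frac{\big|\int_{[T]}\phi\chi\big|^2}{\|\phi\|^2}=C_{\boldsymbol\pi}\,\mathrm{vol}\,\frac{L(\frac12,\boldsymbol\pi_K\otimes\chi)}{L(1,\chi_D)}\,\mathcal I_\infty\prod_p\frac{L_p(1,\mathrm{Ad})}{\zeta_p(2)}\mathcal J_p .
\end{equation}
Here the $L$-functions have no gamma factors, $C_{\boldsymbol\pi}$ depends only on $\boldsymbol\pi$, and
\[
\mathcal I_v=\int_{T(\mathbb Q_v)}\frac{(t\phi_v,\phi_v)}{(\phi_v,\phi_v)}\chi_v(t)\D t,\qquad\mathcal J_p=\frac{\mathcal I_p\,L_p(1,\chi_D)}{L_p(\frac12,\boldsymbol\pi_K\otimes\chi)} .
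\]
Give the image of the units of $K_p$ volume $1$. At infinity use hyperbolic length if $D>0$, and the angle of rotation if $D<0$. The class number formula then reads $\mathrm{vol}=2\sqrt{|D|}\,L(1,\chi_D)$.

Let $\Theta=\frac16\sum_{\alpha\in\mathbb Z[e^{2\pi i/3}]}\alpha^6q^{|\alpha|^2}$. This form spans $S_7(\varGamma_0(3),\chi_{-3})$.

\begin{proposition}[A quotient of toric periods]\label{p:Wal}
For each row of the table below,
\begin{equation}\label{e:quot}
k^2|\Pi(\gamma)|^2=\frac{\pi\lambda\sqrt D}{27\sqrt3}\cdot\frac{L(f\otimes\chi_{D_1},2)\,L(f\otimes\chi_{D_2},2)}{L(f\times\Theta,5)} .
\end{equation}
\[
\begin{array}{c|c|c|c|c|c|c|c}
\text{case}&\gamma&\pm\Pi(\gamma)&\text{generator of }K\cap\mathcal O&D&(D_1,D_2)&k&\lambda\\\hline
\mathrm{I,II}&\gamma_1&\sqrt{12/13}\,\omega_1&(3+\sqrt{13})/2&13&(1,13)&1&1/2\\
\mathrm I&\iota_2\iota_1&\omega_3/\sqrt5&3+\sqrt3&12&(-3,-4)&4&2\\
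\mathrm{II}&\gamma_3&2\omega_3/\sqrt3&(5+3\sqrt5)/2&5&(-3,-15)&1/2&3/16\\
\mathrm{III}&\iota_2\iota_3&\omega_1/\sqrt5&5+\sqrt{15}&60&(-4,-15)&8&4\\
\mathrm{III}&\gamma_3&2\omega_3/\sqrt3&(5+3\sqrt5)/2&5&(1,5)&1/2&25/18\\
\mathrm{IV}&\iota_3\rho^2&\sqrt{3/11}\,\omega_1&(15+\sqrt{165})/2&165&(5,33)&8&2\\
\mathrm{IV}&\gamma_3&\sqrt{3/2}\,\omega_3&1+\sqrt2&8&(-4,-8)&1&3/4
\end{array}
\]
\end{proposition}

\begin{proof}
\emph{The real tori.} The third column is Lemma \ref{l:geo}. Let $K=\mathbb Q(\gamma)$, and let $\chi$ be $\chi_{D_1}$ composed with the norm.

Scaled to norm $1$, the elements $\gamma_i$, $\iota_2\iota_1$, $\iota_2\iota_3$, $\iota_3\rho^2$ have traces $2+\sinh^2\delta_i$, $\cosh\delta_3$, $\cosh\delta_1$, $\sqrt3\cosh\delta_3$. Moreover, $\gamma_i$ is the square of a glide reflection in the normalizer. The fourth column shows $\gamma$, or this glide reflection, scaled to have squarefree norm. That element lies in $\mathcal O$. It generates the maximal order of $K$, except when $D=5$. In that case it generates the order of conductor $3$, which is all of $K\cap\mathcal O$, because $3$ is inert.

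The function $\varphi\chi$ on $[T]$ is invariant under the local units of $K\cap\mathcal O$. For $D=8$, note that $\sgn$ and $\chi_2$ are both $-1$ on $1+\sqrt2$. For $D\ne8$, the function is also invariant under $K_p^\times$ for all $p\mid(D,30)$, because $\chi$ has the same value on a uniformizer as the Atkin--Lehner sign of $g$.

Except for $D=165$, these subgroups generate $[T]$ together with the identity component of $T(\mathbb R)$. Along the axis, the integral of $\varphi$ over the translation length $\ell$ of $\gamma$ has modulus $2|\Pi(\gamma)|$. Therefore
\[
\Big|\int_{[T]}\varphi\chi\Big|=2k|\Pi(\gamma)|,\qquad k=\mathrm{vol}/\ell .
\]
For $D=165$ there is a second coset, coming from the other component of $T(\mathbb R)$. Since $g(\bar w)=\overline{g(w)}$, its contribution is, up to sign, the complex conjugate of the first. As $\omega_1$ is imaginary, the two contributions are equal or opposite. They are equal, because the right-hand side of \eqref{e:Wal} is non-zero, by the local factors below and Lemma \ref{l:tw}. In all rows, $\mathcal I_\infty=\int_{\mathbb R}\cosh^{-4}(s/2)\D s=8/3$.

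\emph{The imaginary torus.} Take $K=\mathbb Q(\rho)$, and let $\chi$ be the unramified character that belongs to $\Theta$. Use the vector $\varphi'$ of weight $6$, defined by the first derivative of $g$ at the centre of the disc. In the discrete series of weight $4$ we have $\|w\|^2=\frac14\|1\|^2$, so $\|\varphi'\|^2=4\|\varphi\|^2$. Since $g'(0)=1$, the toric integral has modulus $\mathrm{vol}=2\pi/3$. Here $\mathcal I_\infty=2\pi$.

Dividing the two instances of \eqref{e:Wal} gives \eqref{e:quot}, where $\lambda$ is the product of the ratios of the $\mathcal J_p$. We list the $\mathcal J_p$ up to factors independent of $K$ and $\chi$.
\begin{itemize}
\item For $p\nmid30$, the local factor in \eqref{e:Wal} is $1$. This is the usual unramified computation if $p\nmid D$. If $p\mid D$, it follows from $\mathcal I_p=1+\chi(\mathfrak p)a_p/(p^2+p)$.
\item If $p$ ramifies in $\mathcal B$, then $\boldsymbol\pi_p$ is a character. So $\mathcal J_p$ is $1-1/p$ times the ramification index of $p$ in $K$.
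\item Let $p=3$ in cases I and II. If $3$ ramifies, then $\mathcal I_3=2$ and $\mathcal J_3=8/3$. If $3$ splits, then $\mathcal I_3=\sum_{n\in\mathbb Z}3^{-|n|}$ and $\mathcal J_3=4/3$. If $D=5$, the torus permutes the four edges at a vertex of the tree. The corresponding unit vectors have mutual products $-1/3$, so $\mathcal I_3=1/3$ and $\mathcal J_3=1/4$.
\item Let $p=3$ in case III. Then $\varphi_3$ is the difference of the spherical vectors at two adjacent vertices. This multiplies the spherical period by $2$ if $3$ ramifies, and by $1-a_3/12=5/3$ if $D=5$. The factors are $4$ and $25/9$.
\item Let $p=2$ in case IV. The matrix coefficient is $\sgn$ on $\mathbb Q_2^\times\mathcal O_2^\times$ and $0$ elsewhere, so $\mathcal I_2=1$. Hence $\mathcal J_2=2/3$ if $2$ is inert, and $\mathcal J_2=1$ if $D=8$.
\end{itemize}
In $\mathbb Q(\sqrt{-3})$, the primes $2$ and $5$ are inert and $3$ ramifies. This gives the last column.
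\end{proof}

\subsection{A Rankin--Selberg value}
Let $\epsilon_e$ be the Atkin--Lehner signs of the classical form $f$. Thus $\epsilon_p=-a_p/p$ if $p$ divides the level exactly, and $\epsilon_4=-1$ for $f_{60}$.

\begin{lemma}\label{l:RS}
We have $L(f\times\Theta,5)=\pi\Omega^2\tau_f/(5832\sqrt3)$, where $\tau_f=\frac{63}{125},\frac{18}{25},\frac{81}{50},\frac{729}{500}$ in cases {\rm I, II, III, IV}.
\end{lemma}

\begin{proof}
Let $n=10$ in cases I--III and $n=20$ in case IV. At the central point, the Rankin--Selberg integral \cite{Sh76} reads
\[
L(f\times\Theta,5)=-\frac{(4\pi)^6}{24}\,(f\,\delta\mathcal E,\Theta)_{\varGamma_0(3n)},\qquad\mathcal E=\frac{\pi}{3\sqrt3}\sum_{e\mid10}\frac{\mathsf a(nz/e)}e .
\]
Here $\delta$ is the Maass--Shimura derivative, and the Petersson product is not divided by the volume. The terms with $e>1$ vanish, since $f$ is new at $2$ and $5$.

The holomorphic projection of $-f\,\delta h$ is $\{h\}:=(f'h-4fh')/5$, where $'=q\,\mathrm d/\mathrm dq$. Define $\tau_f$ by $\Tr^{3n}_3\{\mathsf a(nz)\}=\tau_f\Theta$. Then
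\[
L(f\times\Theta,5)=\frac{512\pi^7}{9\sqrt3}\,\tau_f\,(\Theta,\Theta)_{\varGamma_0(3)} .
\]
Rankin's residue formula gives $(\Theta,\Theta)=20\sqrt3\,\pi^{-1}(4\pi)^{-6}\sum_{\alpha\ne0}\bar\alpha^5\alpha^{-7}$, with Hecke's summation. The sum is $-\frac{\pi^2}3\frac{(2\sqrt3\pi)^5}{720}\delta^5E_2^*$ at $z=e^{2\pi i/3}$, where $E_2^*$ is the non-holomorphic Eisenstein series of weight $2$. At this point $E_2^*=E_4=0$ and $E_6=\Omega/\pi^3$. Ramanujan's differential equations then give $\delta^5E_2^*=-E_6^2/648$. So $(\Theta,\Theta)=2^{-12}3^{-4}\Omega^2/\pi^6$.

For $n=10$, the usual coset representatives give the trace
\[
\sum_{e\mid10}\epsilon_e\chi_{-3}(e)e^{-3}U_e\{\mathsf a(10z/e)\}.
\]
Its first coefficient is
\[
\tau_f=\frac3{10}+\frac{a_5(a_5-6a_3)}{625}+\frac{a_{10}(2a_{10}+6a_9-6a_7-12a_6-60a_3-42)}{10^4}.
\]
For $n=20$, the trace at $5$ is $\{\mathsf a(20z)\}-5^{-3}U_5\{\mathsf a(4z)\}$. For $h=\mathsf a(z)$ or $\mathsf a(5z)$, the trace at $2$ of $\{h(4z)\}$ is
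\[
\{h(4z)\}+\tfrac12\{h(z+\tfrac12)\}-\tfrac1{64}U_4\{h\},
\]
with one term for each cusp of $\varGamma_0(4)$. Hence $\tau_f=\frac3{10}+\frac1{125}\big(\frac{69}2+\frac{7056}{64}\big)=\frac{729}{500}$.
\end{proof}

\subsection{Quadratic twists and the final evaluations}
Put $\Lambda=L(f,2)$ in cases I--III, and $\Lambda=\frac{\sqrt5}4L(f\otimes\chi_5,2)$ in case IV. Define $\ell_D$ by
\[
\sqrt{|D|}\,L(f\otimes\chi_D,2)=\begin{cases}\ell_D\,\Lambda,&D>0,\\ \ell_D\,\pi L(f,1),&D<0.\end{cases}
\]

\begin{lemma}[Twisted central values]\label{l:tw}
We have $\Lambda>0$, and
\[
\begin{array}{c|llll}
f_{30}&\ell_{-3}=14/15&\ell_{-4}=3/5&\ell_{13}=168/13\\
\tilde f_{30}&\ell_{-3}=1/3&\ell_{-15}=2&\ell_{13}=60/13\\
f_{10}&\ell_{-4}=3&\ell_{-15}=8&\ell_5=4\\
f_{60}&\ell_{-4}=-2/3&\ell_{-8}=-1&\ell_5=4&\ell_{33}=240/11.
\end{array}
\]
\end{lemma}

\begin{proof}
The rapidly convergent series for central values give approximately $1.16$, $1.81$, $0.88$ for $L(f,2)$ in cases I--III, and $2.7$ for $L(f_{60}\otimes\chi_5,2)$. So $\Lambda>0$. The rest is an exact computation with modular symbols \cite{Man}.

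For $r\in\mathbb Q$ and $j=0,1,2$, define real numbers $\alpha_j(r)$, $\beta_j(r)$ by
\[
\mathsf m_j(r):=\int_r^{i\infty}f(z)(z-r)^j\D z=\alpha_j(r)\frac{iL(f,1)}{2\pi}-\beta_j(r)\frac\Lambda{4\pi^2}.
\]
They have period $1$. Under $r\mapsto-r$, the parity of $\alpha_j$ is $(-1)^j$ and that of $\beta_j$ is $(-1)^{j+1}$. Gauss sums give
\[
\ell_D=2\sum_a\chi_D(a)\beta_1\Big(\frac aD\Big)\quad(D>1),\qquad\ell_D=-4\sum_a\chi_D(a)\alpha_1\Big(\frac a{|D|}\Big)\quad(D<0),
\]
with $0<a<|D|/2$.

We use two rules. First, for $p$ dividing the level $N$,
\[
\sum_{ps\equiv r\bmod1}\mathsf m_j(s)=a_pp^{-j}\mathsf m_j(r).
\]
Second, let $r=a/c$ and $r'=a'/c$, where $e=N/(c,N)$ is prime to $c$ and $eaa'\equiv-1\bmod c$. Then $\gamma z=r-1/(ec^2(z-r'))$ is an Atkin--Lehner transformation. So the polynomials $\mathsf M_s(X)=\int_s^{i\infty}f(z)(z-X)^2\D z$ satisfy
\begin{equation}\label{e:move}
\mathsf M_{\gamma s}(\gamma X)=\mathsf M_r(\gamma X)+\epsilon_e\gamma'(X)\,\mathsf M_s(X).
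\end{equation}
We write $s\xrightarrow{r}\gamma s$ for this move. Taking $s=r'$ relates $\mathsf m(r)$ to $\mathsf m(r')$; in particular $\mathsf m_1(r)=\epsilon_e\mathsf m_1(r')$.

These rules give the following initial values.
{\small\[
\begin{array}{c|ll|ll}
r&\alpha\ (f_{30})&\beta\ (f_{30})&\alpha\ (\tilde f_{30})&\beta\ (\tilde f_{30})\\\hline
0&(1,0,-1/30)&(0,1,0)&(1,0,-1/30)&(0,1,0)\\
1/2&(-3,0,1/20)&(0,-2,0)&(1,0,1/60)&(0,0,0)\\
1/3&(1,-7/30,1/90)&(30,0,-1/3)&(1,-1/12,1/90)&(12,0,-2/15)\\
2/5&(4,0,2/75)&(-30,0,-1/5)&(-3,-1/20,1/50)&(12,-4/5,-2/25)\\
1/6&(-3,0,-1/60)&(-30,0,-1/6)&(1,-1/6,-1/180)&(36,0,-1/5)
\end{array}
\]
\[
\begin{array}{c|ll}
r&\alpha\ (f_{10})&\beta\ (f_{10})\\\hline
0&(1,0,-1/10)&(0,1,0)\\
1/2&(1,0,1/20)&(0,0,0)
\end{array}\qquad
\begin{array}{c|ll}
r&\alpha\ (f_{60})&\beta\ (f_{60})\\\hline
0&(1,0,1/60)&(0,0,0)\\
1/3&(-2,0,-1/90)&(-30,0,-1/6)\\
1/4&(0,1/6,0)&(60,0,-1/4)
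\end{array}
\]}
Indeed, apply the first rule with $p=2,3$ and the second with $s=r'$. At level $30$, this leaves only $\alpha_1(\frac13)$ and $\beta_0(\frac13)$ unknown. The move $\frac13\xrightarrow{1/2}\frac35$, together with the rule $s=r'$ at $\frac35$, determines them. The one exception is $\beta_0(\frac13)$ for $\tilde f_{30}$, which comes from the first rule with $p=5$. At level $60$ we have $\mathsf m(r+\frac12)=-\mathsf m(r)$, and it suffices to compare $\frac16\xrightarrow{0}-\frac1{10}$ with $\frac14\xrightarrow{1/3}\frac25$.

Up to the symmetries above, all the cusps we need are reached by the following moves:
{\small\begin{align*}
N=30:\quad&\tfrac16\xrightarrow{0}-\tfrac15\xrightarrow{1/3}\tfrac14,\quad\tfrac34\xrightarrow{1/2}\tfrac{13}{30}\xrightarrow{0}-\tfrac1{13},\quad-\tfrac13\xrightarrow{0}\tfrac1{10}\xrightarrow{1/3}\tfrac4{13},\\
&\tfrac56\xrightarrow{2/5}\tfrac5{13},\quad\tfrac12\xrightarrow{0}-\tfrac1{15},\quad\tfrac{14}{15}\xrightarrow{1/2}\tfrac6{13},\quad-\tfrac16\xrightarrow{1/3}\tfrac4{15};\\
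N=10:\quad&-\tfrac12\xrightarrow{0}\tfrac15,\quad1\xrightarrow{1/2}\tfrac25\xrightarrow{0}-\tfrac14,\quad-\tfrac32\xrightarrow{0}\tfrac1{15},\quad-\tfrac34\xrightarrow{0}\tfrac2{15};\\
N=60:\quad&\tfrac13\xrightarrow{1/4}\tfrac15\xrightarrow{1/3}\tfrac38,\quad-\tfrac13\xrightarrow{0}\tfrac1{20},\quad\tfrac{11}{20}\xrightarrow{0}-\tfrac1{33},\quad\tfrac18\xrightarrow{1/5}\tfrac7{33},\quad\tfrac45\xrightarrow{1/4}\tfrac8{33},\\
&-\tfrac15\xrightarrow{0}\tfrac1{12}\xrightarrow{1/4}\tfrac{11}{40}\xrightarrow{0}-\tfrac2{33},\quad-1\xrightarrow{0}\tfrac1{60},\quad\tfrac{31}{60}\xrightarrow{1/3}\tfrac{10}{33}.
\end{align*}}
Formula \eqref{e:move} then gives these values.
\begin{itemize}
\item For $f_{30}$: $\alpha_1(\frac14)=-\frac3{20}$, and $13\beta_1(\frac a{13})=7,-11,7,13,-11,-35$ for $a=1,\dots,6$.
\item For $\tilde f_{30}$: $20\alpha_1(\frac a{15})=-2,-3,-3,2$ for $a=1,2,4,7$, and $13\beta_1(\frac a{13})=4,-2,4,1,-2,-17$ for $a=1,\dots,6$.
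\item For $f_{10}$: $\alpha_1(\frac14)=-\frac34$ and $\beta_1(\frac15)=-\beta_1(\frac25)=1$, and $10\alpha_1(\frac a{15})=-1,-9,-9,1$ for $a=1,2,4,7$.
\item For $f_{60}$: $\alpha_1(\frac18)=\alpha_1(\frac38)=\frac18$, and $11\beta_1(\frac a{33})=5,20,5,20,10$ for $a=1,2,4,8,16$, with the opposite values for $a=5,14,7,13,10$.
\end{itemize}
Summing against the characters proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{p:Wal} and Lemma \ref{l:RS},
\[
\Omega^2|\Pi(\gamma)|^2=\frac{216\,\lambda\sqrt D}{k^2\,\tau_f}\,L(f\otimes\chi_{D_1},2)\,L(f\otimes\chi_{D_2},2).
\]
Write $L_1=|L(f,1)|$. Inserting Lemma \ref{l:tw}, and then \eqref{e:M0}, we obtain
\[
\begin{array}{c|cc|cc}
&\Omega^2|\omega_1|^2&\Omega^2|\omega_3|^2&M(0),\ d\text{ odd}&M(0),\ d\text{ even}\\\hline
\mathrm I&3000\,\Lambda^2&150\,\pi^2L_1^2&5\Lambda/4&\pi^2L_1/4\\
\mathrm{II}&750\,\Lambda^2&75\,\pi^2L_1^2/2&\pi^2\Lambda/4&\pi^2L_1/8\\
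\mathrm{III}&1000\,\pi^2L_1^2&20000\,\Lambda^2/9&\pi^3L_1/(2\sqrt3)&5\pi\Lambda/(6\sqrt3)\\
\mathrm{IV}&40000\,\Lambda^2/27&2000\,\pi^2L_1^2/81&5\pi^2\Lambda/12&\pi^2L_1/6
\end{array}
\]
The Euler product shows that $L(f,3)>0$, and the functional equation gives $\pi^2L_1=\frac N2L(f,3)$. This proves \eqref{e:I}--\eqref{e:IVb}.
\end{proof}

\begin{remark}
As an independent check, a coarse quadrature gives $4.47$, $1.334$ and $6.25$ for the left-hand sides of \eqref{e:IIa}, \eqref{e:IIIb} and \eqref{e:IVa}. These agree with the right-hand sides.
\end{remark}

\end{document}
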